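\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\m}{{\sf m}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\AVR}{{\sf AVR}}
\newcommand{\Per}{{\sf Per}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[Sharp quantitative isoperimetric inequalities]{Sharp quantitative isoperimetric inequalities in spaces with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add a remainder term to the sharp isoperimetric inequality of Balogh and Krist\'aly in $\CD(0,N)$ spaces with Euclidean volume growth. The isoperimetric deficit of a set controls the $N$-th power of its distance from a metric ball, with a constant depending only on $N$. This holds in every such space when $N>2$, and in essentially non-branching spaces when $1<N\leq2$. The exponent $N$ is optimal; for integer $N$ it is optimal even on a fixed smooth manifold of nonnegative sectional curvature. For every $N>1$ we characterize the equality cases, assuming neither that the space is non-branching nor that the set is bounded. As an application, we obtain a quantitative Rayleigh-Faber-Krahn inequality on Riemannian manifolds with nonnegative Ricci curvature.
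\end{abstract}
\maketitle

\section{Introduction}

A sharp geometric inequality raises two further questions: which sets give equality, and how close to them is a set that almost gives equality? For the Euclidean isoperimetric inequality, Fusco, Maggi and Pratelli \cite{FuMP} proved that the deficit controls the square of the distance from a ball. The same exponent was obtained for normed spaces by Figalli, Maggi and Pratelli \cite{FiMP}, by optimal mass transportation. It also holds in convex cones, with constants depending on the cone, see Figalli and Indrei \cite{FI} and, in the weighted case, Cinti, Glaudo, Pratelli, Ros-Oton and Serra \cite{Cinti}.

The purpose of this paper is to study both questions in spaces with nonnegative Ricci curvature in the sense of Lott and Villani \cite{LV} and Sturm \cite{Sturm}. It turns out that the correct exponent is no longer $2$, but the dimension.

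Let $N>1$ and let $(M,d,\m)$ be a $\CD(0,N)$ space, always assumed to be complete, separable and geodesic, with ${\rm supp}\,\m=M$. We write $B_x(r)$ for open balls and $\omega_N=\pi^{N/2}/\Gamma(1+N/2)$. The space has \textit{Euclidean volume growth} if
$$\AVR=\lim_{r\to\infty}\frac{\m(B_x(r))}{\omega_Nr^N}>0.$$
In this case Balogh and Krist\'aly \cite[Theorem 1.1]{BK} proved the sharp inequality
\begin{equation}\label{BK}
\m^+(\Omega)\geq N\omega_N^{\frac1N}\AVR^{\frac1N}\m(\Omega)^{\frac{N-1}N}
\end{equation}
for bounded Borel sets $\Omega$, where $\m^+$ is the Minkowski content. The Riemannian case is due to Brendle \cite{Brendle} and, in dimension three, to Agostiniani, Fogagnolo and Mazzieri \cite{AFM}.

Equality in \eqref{BK} was characterized on manifolds in \cite{Brendle}, and in noncollapsed ${\sf RCD}(0,N)$ spaces by Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS}. Cavalletti and Manini \cite{CMan} proved that in \textit{essentially non-branching} $\CD(0,N)$ spaces every \textit{bounded} extremal set is a ball; in ${\sf RCD}(0,N)$ spaces boundedness is automatic by \cite{APPV}. Here essentially non-branching means that optimal geodesic plans between absolutely continuous measures are concentrated on non-branching geodesics. This holds in ${\sf RCD}$ spaces, but fails in $(\R^n,\ell^\infty)$.

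We are not aware of a quantitative form of \eqref{BK}, even for general Riemannian manifolds with ${\sf Ric}\geq0$. The closest result concerns positive curvature. In essentially non-branching $\CD(N-1,N)$ spaces, Cavalletti, Maggi and Mondino \cite{CMM} bound the distance from a ball by the L\'evy-Gromov deficit raised to the power $N/(N^2+2N-1)$, and they leave the optimal power open.

We work with the perimeter $\Per$, recalled in \S\ref{sec-prel}. Since $\Per(\Omega)\leq\m^+(\Omega)$, see \cite{ADG}, our inequalities hold for $\m^+$ as well. If $0<\m(\Omega)<\infty$, define $r_\Omega$ by $\omega_N\AVR\,r_\Omega^N=\m(\Omega)$. The \textit{deficit} and the \textit{asymmetry} of $\Omega$ are
$$\delta(\Omega)=\frac{\Per(\Omega)}{N\omega_N^{\frac1N}\AVR^{\frac1N}\m(\Omega)^{\frac{N-1}N}}-1,\qquad
\A(\Omega)=\inf_{x\in M}\frac{\m(\Omega\triangle B_x(r_\Omega))}{\m(\Omega\cup B_x(r_\Omega))}.$$
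The ball $B_x(r_\Omega)$ contains a concentric ball of measure $\m(\Omega)$. Hence the Fraenkel asymmetry, i.e., the infimum of $\m(\Omega\triangle B)/\m(\Omega)$ over balls $B$ of measure $\m(\Omega)$, is at most $4\A(\Omega)$.

\begin{theorem}\label{main}
Let $(M,d,\m)$ be a $\CD(0,N)$ space with Euclidean volume growth, $N>1$. If $N\leq2$, assume also that it is essentially non-branching. Then every Borel set $\Omega\subset M$ with $0<\m(\Omega)<\infty$ satisfies
\begin{equation}\label{quant}
\Per(\Omega)\geq N\omega_N^{\frac1N}\AVR^{\frac1N}\m(\Omega)^{\frac{N-1}N}\left(1+c_N\,\A(\Omega)^N\right),
\end{equation}
where $c_N>0$ depends only on $N$. Moreover, for every $N>1$ the exponent of $\A(\Omega)$ is sharp.
\end{theorem}

In particular, $c_N$ does not depend on $\AVR$. In each dimension $n\geq2$ we exhibit a single smooth manifold with nonnegative sectional curvature on which no exponent smaller than $n$ is possible, even if balls of all radii are admitted in the asymmetry. Thus the Euclidean quadratic estimate fails on such manifolds for every $n\geq3$.

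Our second result settles the equality case of \eqref{BK}, a question raised in \cite{BK}, with no additional hypothesis.

\begin{theorem}\label{rigid}
Let $(M,d,\m)$ be any $\CD(0,N)$ space with Euclidean volume growth, $N>1$, and let $\Omega$ be a Borel set with $0<\m(\Omega)<\infty$. Then $\delta(\Omega)=0$ if and only if there is $x\in M$ such that $\Omega=B_x(r_\Omega)$ up to a null set and $\m(B_x(r))=\omega_N\AVR\,r^N$ for all $r>0$. Moreover, if $\delta=\delta(\Omega)\in(0,\infty)$, then
\begin{equation}\label{low}
\A(\Omega)\leq C_N\sqrt\delta\quad\text{if }N<2,\qquad \A(\Omega)\leq C\sqrt\delta\,\log(2+1/\delta)\quad\text{if }N=2.
\end{equation}
\end{theorem}

We do not know whether \eqref{low} can be improved to \eqref{quant} in branching spaces with $N\leq2$.

The proofs in \cite{CMM,CMan} rest on the needle decomposition, which is not available when geodesics branch. We use instead the potential $u$ of the quadratic optimal transport from $\Omega$ to a very large ball. The curvature condition bounds the integral of $(\lip u)^2$ from above, level by level, while the isoperimetric inequality for the sublevel sets of $u$ bounds the integral of $\lip u$ from below. Comparing the two bounds, in the spirit of Talenti \cite{Talenti}, we find that a function of $u$ behaves like the distance from a point, down to the scale $\delta^{1/N}$. Needles are used only for $N\leq2$.

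As an application, we refine the sharp Rayleigh-Faber-Krahn inequality \cite[Theorem 1.3]{BK}. Below, $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{FK}
Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold, $n\geq2$, with ${\sf Ric}\geq0$ and Euclidean volume growth. The first Dirichlet eigenvalue of every smooth bounded open set $\Omega\subset M$ satisfies
$$\lambda_1(\Omega)\geq j_{\frac n2-1}^2(\omega_n\AVR)^{\frac2n}\,{\rm Vol}_g(\Omega)^{-\frac2n}\left(1+c_n\,\A(\Omega)^{n+1}\right),$$
where $c_n>0$ depends only on $n$.
\end{theorem}

We do not claim that the exponent $n+1$ is optimal.

Section \ref{sec-CD} contains the isoperimetric results. After some preliminaries, we construct the potential in \S\ref{sec-pot}, treat general spaces in \S\ref{sec-gen} and essentially non-branching spaces in \S\ref{sec-enb}, and prove sharpness in \S\ref{sec-sharp}. Theorem \ref{FK} is proved in Section \ref{sec-FK}.

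\section{Quantitative isoperimetric inequalities in $\CD(0,N)$ spaces}\label{sec-CD}

\subsection{Preliminaries}\label{sec-prel}

We put $N'=N/(N-1)$. Except in \S\ref{sec-sharp}, $c$ and $C$ denote positive constants depending only on $N$. The local Lipschitz constant of $f$ is $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$.

Let $\rho_0\m$ and $\rho_1\m$ be probability measures with bounded support. The $\CD(0,N)$ condition provides a probability measure $\Pi$ on geodesics $\gamma:[0,1]\to M$ such that $(\gamma_0,\gamma_1)$ is an optimal coupling of them for the cost $d^2$, and the laws $\rho_t\m$ of $\gamma_t$ satisfy
\begin{equation}\label{CD}
\int\rho_t^{1/N'}\dd\m\geq(1-t)\int\rho_0^{1/N'}\dd\m+t\int\rho_1^{1/N'}\dd\m .
\end{equation}
We shall use the following known facts.

\smallskip
(F1) $M$ is proper and $r\mapsto r^{-N}\m(B_x(r))$ is nonincreasing \cite{Sturm}. In particular, $\m$ is doubling and spheres are null sets.

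(F2) For $x\in M$ and a bounded Borel set $A$ of positive measure, there is a measure on geodesics starting from $x$ under which $\gamma_1$ has distribution $\m|_A$ and $\gamma_\theta$ has distribution at most $\theta^{-N}\m$, for all $0<\theta\leq1$ \cite[Theorem 1.4]{Rajala}.

(F3) For $h\in L^1(\m)$ and $U$ open, $|Dh|(U)$ is the infimum of $\liminf_j\int_U\lip h_j\dd\m$ over locally Lipschitz $h_j\to h$ in $L^1(U)$. If $|Dh|(M)<\infty$, this extends to a Borel measure. One sets $\Per(\Omega,\cdot)=|D\one_\Omega|$ and $\Per(\Omega)=\Per(\Omega,M)$. The co-area formula $|Dh|(M)=\int_0^\infty\Per(\{h>t\})\dd t$ holds for $h\geq0$, and for bounded Lipschitz $F\geq0$,
\begin{equation}\label{Leibniz}
|D(F\one_\Omega)|\leq(\lip F)\,\m|_\Omega+F\,\Per(\Omega,\cdot),
\end{equation}
see \cite{Miranda,ADM}. If $\Omega$ is bounded and has finite perimeter, truncating an optimal sequence gives Lipschitz functions $0\leq\chi_j\leq1$, supported in a fixed ball, such that
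\begin{equation}\label{approx}
\chi_j\to\one_\Omega\ \text{ a.e.},\qquad(\lip\chi_j)\,\m\rightharpoonup\Per(\Omega,\cdot).
\end{equation}

(F4) If $h_{x,r}$ is the mean of $h$ on $B_x(r)$, then by \cite[Theorem 1.1]{Rajala} and approximation,
\begin{equation}\label{Poincare}
\int_{B_x(r)}|h-h_{x,r}|\dd\m\leq Cr\,|Dh|(B_x(2r)).
\end{equation}

(F5) By Cheeger \cite{Cheeger}, (F1) and (F4) imply that $\lip f$ is the minimal weak upper gradient of any locally Lipschitz $f$. In particular, $\lip f$ agrees a.e.\ with the descending slope $\limsup_{y\to x}(f(x)-f(y))_+/d(x,y)$, which is an upper gradient. Also, if $f_j\to f$ locally uniformly and $\lip f_j\rightharpoonup v$ in $L^2_{\rm loc}$, then $\lip f\leq v$ a.e.

\smallskip
The expression $\m(A\triangle B)/\m(A\cup B)$ satisfies the triangle inequality \cite{MS}. By (F1), it is at most $1-(r'/r)^N$ for concentric balls of radii $r'\leq r$. Consequently,
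\begin{equation}\label{Acont}
|\A(\Omega)-\A(\Omega')|\leq2\,\frac{\m(\Omega\setminus\Omega')}{\m(\Omega)}\qquad\text{if }\Omega'\subset\Omega,\ \m(\Omega')>0.
\end{equation}
Fix $o\in M$. By \eqref{Leibniz} with $F=\min\{1,(j+1-d(o,\cdot))_+\}$ and the co-area formula, there is $R_j\in(j,j+1)$ with $\Per(\Omega\cap B_o(R_j))\leq\Per(\Omega)+\m(\Omega\setminus B_o(j))$. By \eqref{Acont}, it is thus enough to prove \eqref{quant} and \eqref{low} for bounded sets. Moreover, the $\CD(0,N)$ condition, $\delta$ and $\A$ are unchanged when $d$ and $\m$ are multiplied by constants. In the proofs of these estimates we therefore assume that
\begin{equation}\label{normal}
\Omega\text{ is bounded},\quad\Per(\Omega)<\infty,\quad\m(\Omega)=1,\quad\omega_N\AVR=1.
\end{equation}
Then $r_\Omega=1$, $\Per(\Omega)=N(1+\delta(\Omega))$, and $\m(B_x(r))\geq r^N$ for all $x$ and $r$.

The first lemma will locate the center of the ball, and the second will estimate the asymmetry.

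\begin{lemma}\label{cover}
Let $|Dh|(M)<\infty$, $r>0$, and let $K$ be a bounded Borel set. If $h(x)\geq\frac34$ and $h_{x,r}\leq\frac12$ for all $x\in K$, then $\m(K)\leq Cr\,|Dh|(\{{\rm dist}(\cdot,K)<2r\})$.
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $K$. The balls $B_{x_i}(r)$ cover $K$, and \eqref{Poincare} gives $\frac14\m(K\cap B_{x_i}(r))\leq Cr|Dh|(B_{x_i}(2r))$. By (F1), the doubled balls have overlap at most $C$.
\end{proof}

\begin{lemma}\label{radial}
Assume \eqref{normal}. Let $x\in M$, ${\sf r}=d(x,\cdot)$ and $0<r_0\leq\frac12\leq T$. Let $F:M\to[0,T]$ be Lipschitz, and put $\nu=(\lip F-1)_+\m|_\Omega+F\,\Per(\Omega,\cdot)$. Then
$$c\,\A(\Omega)\leq(1-T)_++\m(B_x(r_0)\setminus\Omega)+r_0^{-N}\!\int_{B_x(r_0)}(T-F\one_\Omega-{\sf r})_+\dd\m+\int\max\{{\sf r},r_0\}^{1-N}\dd\nu.$$
\end{lemma}

\begin{proof}
Let $k=\max\{{\sf r},r_0\}$, $z_j=(T-F\chi_j-{\sf r})_+$ and $g=k^{-N}z_j$, with $\chi_j$ from \eqref{approx}. Let $\Pi$ be the measure given by (F2) for $A=B_x(T)$. Since $g$ vanishes outside $A$,
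$$\int\frac{g(\gamma_1)-g(\gamma_\theta)}{1-\theta}\dd\Pi\geq\frac{1-\theta^{-N}}{1-\theta}\int g\dd\m.$$
The quotient on the left is bounded. Its upper limit as $\theta\uparrow1$ is at most the value at $\gamma_1$ of
$$-Ng\one_{\{{\sf r}>r_0\}}+{\sf r}k^{-N}\one_{\{z_j>0\}}\big(\lip(F\chi_j)-1\big).$$
Now $\lip(F\chi_j)-1\leq F\lip\chi_j+\chi_j(\lip F-1)_+-(1-\chi_j)$, so Fatou's lemma gives
$$\int_{\{z_j>0\}}{\sf r}k^{-N}(1-\chi_j)\dd\m\leq Nr_0^{-N}\int_{B_x(r_0)}z_j\dd\m+\int k^{1-N}\big(F\lip\chi_j+\chi_j(\lip F-1)_+\big)\dd\m.$$
Let $T'=\min\{T,1\}$ and $e=\m(B_x(T')\setminus\Omega)$. We have ${\sf r}k^{-N}\geq1$ where $r_0\leq{\sf r}\leq1$. Letting $j\to\infty$, we obtain
$$e\leq\m(B_x(r_0)\setminus\Omega)+Nr_0^{-N}\int_{B_x(r_0)}(T-F\one_\Omega-{\sf r})_+\dd\m+\int k^{1-N}\dd\nu.$$
Finally, $\m(B_x(1))\geq\m(\Omega)$ and (F1) yield
$$\m(\Omega\triangle B_x(1))\leq2\m(B_x(1)\setminus\Omega)\leq2e+2\big((T')^{-N}-1\big)(1+e)\leq C\big(e+(1-T)_+\big).\qedhere$$
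\end{proof}

\subsection{Optimal transport to infinity}\label{sec-pot}

We begin by differentiating \eqref{CD} at $t=0$. Computations of this type appear in \cite{CNV,LV} and in Gigli's Laplacian comparison \cite{Gigli}. We need a version in which the initial density may vanish.

\begin{lemma}\label{variation}
Let $g\geq0$ be Lipschitz, let $\rho_0=g^{N'}$, and let $\rho_1$ and $\Pi$ be as in \eqref{CD}. Then
$$N\int\rho_1^{1/N'}\dd\m-N\int g\dd\m\leq\int g(\gamma_0)^{-N'}\limsup_{t\downarrow0}\frac{g(\gamma_0)-g(\gamma_t)}t\dd\Pi(\gamma).$$
\end{lemma}

\begin{proof}
Let $\beta=1/(N-1)$ and $\kappa>0$, and let $B$ be a ball containing $\Pi$-a.e.\ geodesic. By Young's inequality,
$$\rho_t^{1/N'}\leq\tfrac1N(g+\kappa t)+\tfrac1{N'}\rho_t\,(g+\kappa t)^{-\beta}.$$
We integrate over $B$, and use \eqref{CD} and $\int g(\gamma_0)^{-\beta}\dd\Pi=\int g\dd\m$. This gives
$$\int\rho_1^{1/N'}\dd\m-\int g\dd\m\leq\frac{\kappa\,\m(B)}N+\frac1{N'}\int\frac{(g(\gamma_t)+\kappa t)^{-\beta}-g(\gamma_0)^{-\beta}}t\dd\Pi.$$
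Choose $L$ such that $g(\gamma_t)\geq g(\gamma_0)-Lt$ for $\Pi$-a.e.\ $\gamma$, and write $z=g(\gamma_0)/t$. The last integrand is at most
$$g(\gamma_0)^{-N'}\cdot z^{N'}\big[((z-L)_++\kappa)^{-\beta}-z^{-\beta}\big].$$
The second factor is bounded above for $z\in(0,\infty)$, and the first has $\Pi$-integral $\m(\{g>0\})<\infty$. Thus Fatou's lemma applies as $t\downarrow0$. Since $\beta/N'=1/N$, the claim follows by then letting $\kappa\downarrow0$.
\end{proof}

\begin{proposition}\label{potential}
Assume \eqref{normal}. There are a $1$-Lipschitz function $u:M\to\R$ and a Borel function $v:M\to[0,1]$, with $\lip u\leq v$ a.e., having the following properties.
\begin{itemize}
\item[(i)] For every positive nondecreasing $\eta\in C^1(\R)$,
$$N\int_\Omega\eta(u)\dd\m+\int_\Omega\eta'(u)v^2\dd\m\leq\int\eta(u)\dd\Per(\Omega,\cdot).$$
\item[(ii)] $\int_Av\dd\m\geq\frac N{N+1}\m(A)^{1+\frac1N}$ for every Borel set $A\subset\Omega$.
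\item[(iii)] For all $z\in M$ and $r>0$ there is $z'$ such that $d(z,z')\leq r$ and $u\geq u(z)$ on $B_{z'}(r)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $g_j=\chi_j/\|\chi_j\|_{L^{N'}}$, all supported in some ball $B_o(D)$, and let $\mu_j=g_j^{N'}\m$. Put $R=j$, and let $\pi_j$ be an optimal plan from $\mu_j$ to the normalized restriction of $\m$ to $B_o(R)$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, there is a continuous function $\psi_j$ such that $\pi_j$ is concentrated on the set $\Gamma_j$ of pairs $(x,y)$ for which $y$ attains the maximum in
$$u_j(x)=\max_{d(o,y)\leq R}\Big(\psi_j(y)-\frac{d(x,y)^2}{2R}\Big).$$
We may assume $u_j(o)=0$. Note that $v_j:=\lip u_j\leq1+d(o,\cdot)/R$, and
\begin{equation}\label{support}
u_j(z)-u_j(x)\geq\frac{d(x,y)^2-d(z,y)^2}{2R}\qquad\text{for }(x,y)\in\Gamma_j,\ z\in M.
\end{equation}
By \eqref{support}, the descending slope of $u_j$ at $x$ is at most $d(x,y)/R$. Taking $z$ on a geodesic from $x$ to $y$, we also get $v_j(x)\geq d(x,y)/R$. Hence (F5) gives the metric Brenier identity (cf.\ \cite{AGS}):
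\begin{equation}\label{Brenier}
d(x,y)=R\,v_j(x)\quad\text{for a.e.\ $x$ and all $y$ with }(x,y)\in\Gamma_j.
\end{equation}
Along a subsequence, $u_j\to u$ locally uniformly and $v_j\rightharpoonup v$ in $L^2_{\rm loc}$. The function $u$ is $1$-Lipschitz, and $\lip u\leq v\leq1$ a.e.\ by (F5).

(i) Let $Z=\|g_j\eta(u_j)\|_{L^{N'}}$ and $g=g_j\eta(u_j)/Z$. The plan $(\eta(u_j(x))/Z)^{N'}\pi_j$ has first marginal $g^{N'}\m$; call its second marginal $\rho_1\m$. Jensen's inequality, applied to the disintegration of $\pi_j$ with respect to $y$, gives
$$\int\rho_1^{1/N'}\dd\m\geq\frac{\m(B_o(R))^{1/N}}Z\int\eta(u_j)\dd\mu_j\geq\frac RZ\int\eta(u_j)\dd\mu_j.$$
The reweighted plan is concentrated on $\Gamma_j$. By duality, so is \textit{every} optimal plan with the same marginals, in particular the one induced by $\Pi$ in Lemma \ref{variation}. This is why no uniqueness of geodesics is needed. By \eqref{support} and \eqref{Brenier}, $\Pi$-a.e.\ $\gamma$ satisfies $u_j(\gamma_t)-u_j(\gamma_0)\geq(t-t^2/2)Rv_j(\gamma_0)^2$. Therefore
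$$\limsup_{t\downarrow0}\frac{g(\gamma_0)-g(\gamma_t)}t\leq\frac RZ\big(\eta(u_j)v_j\lip g_j-g_j\eta'(u_j)v_j^2\big)(\gamma_0),$$
and Lemma \ref{variation} yields
$$N\int\eta(u_j)\dd\mu_j+\int g_j\eta'(u_j)v_j^2\dd\m\leq\Big(1+\frac DR\Big)\int\eta(u_j)\lip g_j\dd\m+\frac NR\int g_j\eta(u_j)\dd\m.$$
As $j\to\infty$, (i) follows from \eqref{approx} and the weak lower semicontinuity of $w\mapsto\int_\Omega\eta'(u)w^2\dd\m$.

(ii) By \eqref{Brenier}, $|Rv_j(x)-d(o,y)|\leq D$ for $\pi_j$-a.e.\ $(x,y)$. Since $\m(B_o(r))/r^N\to1$, it follows that $\mu_j(\{v_j\leq t\})\to t^N$ for $0<t<1$. Thus
$$\int_Av\dd\m=\lim_j\int_Av_j\dd\mu_j\geq\lim_j\int_0^1\big(\mu_j(A)-\mu_j(\{v_j\leq t\})\big)_+\dd t=\int_0^1(\m(A)-t^N)_+\dd t,$$
which is (ii).

(iii) Take $y$ with $(z,y)\in\Gamma_j$. Let $z_j'$ be the point at distance $\min\{r,d(z,y)\}$ from $z$ on a geodesic to $y$. By \eqref{support}, $u_j\geq u_j(z)-r^2/(2R)$ on $B_{z_j'}(r)$. Any limit point $z'$ of $(z_j')$ has the required property.
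\end{proof}

Taking $\eta\equiv1$ and rescaling, we recover the perimeter form of \eqref{BK}. In our normalization it reads
\begin{equation}\label{iso}
\Per(E)\geq N\m(E)^{\frac{N-1}N}\qquad\text{for all bounded Borel sets }E.
\end{equation}

\subsection{Proof of the quantitative inequality: general spaces}\label{sec-gen}

\begin{proof}[Proof of \eqref{quant} for $N>2$, and of \eqref{low}]
Assume \eqref{normal}. Since $\A\leq1$, we may suppose that $\delta(\Omega)<\delta_0$ for a small $\delta_0=\delta_0(N)$. Fix $\delta\in(\delta(\Omega),\delta_0)$, and put
$$\eps=\delta^{1/N},\qquad t_1=1-\sqrt\delta.$$
We shall prove that
\begin{equation}\label{goal}
\A(\Omega)\leq C\Big(\eps+\sqrt\delta+\sqrt\delta\int_\eps^1r^{-N/2}\dd r\Big).
\end{equation}
The right side is at most $C\delta^{1/N}$ if $N>2$, at most $C\sqrt\delta\log(1/\delta)$ if $N=2$, and at most $C\sqrt\delta$ if $N<2$. Both claims then follow as $\delta\downarrow\delta(\Omega)$.

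\medskip
{\bf Step 1:} \textit{we compare $v$ with a function of $u$.} Take $u$ and $v$ from Proposition \ref{potential}, and let
$$\tau(s)=\m(\Omega\cap\{u\leq s\})^{1/N},\qquad p(s)=\Per(\Omega,\{u\leq s\}).$$
We claim that for every bounded Borel function $\zeta\geq0$ with bounded support,
\begin{align}
\int_\Omega\zeta(u)v^2\dd\m&\leq\int_\R\zeta\,(N\tau^N+N\delta-p)\dd s,\label{upper}\\
\int_\Omega\zeta(u)v\dd\m&\geq\int_\R\zeta\,(N\tau^{N-1}-p)\dd s.\label{lower}
\end{align}
These are inequalities between Radon measures on $\R$, so we may assume that $\zeta$ is continuous. For \eqref{upper}, use Proposition \ref{potential}(i) with $\eta(s)=\kappa+\int_{-\infty}^s\zeta$, and let $\kappa\downarrow0$. Then apply Fubini's theorem and
$$\Per(\Omega,\{u>s\})-N\m(\Omega\cap\{u>s\})\leq N(1+\delta)-p(s)-N(1-\tau(s)^N).$$
For \eqref{lower}, use \eqref{Leibniz} with $F=\int_u^\infty\zeta$, the co-area formula, and \eqref{iso} for the sets $\Omega\cap\{u<s\}$.

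By Proposition \ref{potential}(ii), $v>0$ a.e.\ in $\Omega$. Hence \eqref{upper} shows that $\m(\Omega\cap\{u=s\})=0$ for all $s$. Thus $\tau$ is continuous, and $\varphi:=\tau(u)$ has distribution $Nt^{N-1}\dd t$ on $[0,1]$ under $\m|_\Omega$. For $\eps\leq t\leq t_1$ define
$$s_t=\min\{s:\tau(s)=t\},\quad E_t=\Omega\cap\{u\leq s_t\},\quad A_t=E_t\setminus E_\eps,\quad a(t)=\int_{s_\eps}^{s_t}\frac{{\rm d}s}{\tau(s)}.$$
Then $\m(E_t)=t^N$ and $\m(A_t)=t^N-\delta$. By Proposition \ref{potential}(ii) and convexity,
\begin{equation}\label{mean}
J(t):=\int_{A_t}(v-\varphi)\dd\m\geq\frac N{N+1}\big((t^N-\delta)^{1+\frac1N}-t^{N+1}\big)\geq-\delta t.
\end{equation}
Now write $(v-\varphi)^2/\varphi=v^2/\varphi-v-(v-\varphi)$ and estimate the integrals of the three terms by \eqref{upper}, \eqref{lower} and \eqref{mean}. The leading terms cancel, and we obtain
\begin{equation}\label{key0}
\int_{A_t}\frac{(v-\varphi)^2}\varphi\dd\m+\int_{s_\eps}^{s_t}\frac{1-\tau}\tau\,p\dd s\leq N\delta\,a(t)+\delta t.
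\end{equation}

\medskip
{\bf Step 2:} \textit{we estimate the spacing of the levels.} First let $t\leq\frac14$. We integrate $4v\varphi^{-N}-v^2\varphi^{-N-1}\leq4\varphi^{1-N}$ over $A_t$. By \eqref{upper} and \eqref{lower},
$$\int_{s_\eps}^{s_t}\Big(3N-\frac{N\delta}{\tau^N}+\frac{(1-4\tau)p}{\tau^N}\Big)\frac{{\rm d}s}\tau\leq4Nt.$$
The bracket is at least $2N$, so $a(t)\leq2t$. For $\frac14\leq t\leq t_1$ we have $a(t)\leq\frac12+4(s_t-s_{1/4})$. Also, \eqref{lower}, $v\leq1$ and \eqref{key0} give
$$N4^{1-N}(s_t-s_{1/4})\leq1+\int_{s_\eps}^{s_t}p\dd s\leq1+\sqrt\delta\,(Na(t)+1).$$
For small $\delta_0$ it follows that $a(t)\leq C$. Hence, for all $t\in[\eps,t_1]$,
\begin{equation}\label{key}
a(t)\leq Ct,\qquad\int_{A_t}\frac{(v-\varphi)^2}\varphi\dd\m+\int_{s_\eps}^{s_t}\frac{1-\tau}\tau\,p\dd s\leq C\delta t.
\end{equation}

Next let $T=a(t_1)$. We multiply $\varphi^2+2\varphi(v-\varphi)\leq v^2$ by $\varphi^{-N-1}$, integrate over $A_{t_1}$ and use \eqref{upper}:
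$$N(t_1-\eps)+2\int_{A_{t_1}}(v-\varphi)\varphi^{-N}\dd\m\leq NT+N\delta\int_{s_\eps}^{s_{t_1}}\tau^{-N}\frac{{\rm d}s}\tau.$$
By Fubini's theorem, the two integrals are respectively
$$t_1^{-N}J(t_1)+N\int_\eps^{t_1}\frac{J(t)}{t^{N+1}}\dd t\geq-C\delta\eps^{1-N},\qquad t_1^{-N}a(t_1)+N\int_\eps^{t_1}\frac{a(t)}{t^{N+1}}\dd t\leq C\eps^{1-N}.$$
Since $\delta\eps^{1-N}=\eps$, we conclude that
\begin{equation}\label{height}
\tfrac12\leq1-\sqrt\delta-C\eps\leq T\leq C.
\end{equation}

Finally let $\ell(t)=s_t-s_\eps$, so that $\ell(t)\leq t\,a(t)$. If $t\geq2\eps$, then Proposition \ref{potential}(ii) and the Cauchy-Schwarz inequality give $\int_{A_t}v^2\dd\m\geq ct^{N+2}$. By \eqref{upper}, this integral is at most $2Nt^N\ell(t)$. Thus
\begin{equation}\label{ell}
\ell(t)\leq Ct^2\quad(\eps\leq t\leq t_1),\qquad\ell(t)\geq ct^2\quad(2\eps\leq t\leq t_1).
\end{equation}
In particular, there is $t_*=t_*(N)\in(0,\frac12)$ with $s_{1/2}-s_{t_*}\geq c$. As $p$ is nondecreasing, \eqref{key} gives
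\begin{equation}\label{pstar}
p(s_{t_*})\leq C\delta.
\end{equation}

\medskip
{\bf Step 3:} \textit{we find the center.} For $2\eps\leq t\leq\frac12$ let
$$h_t=\one_\Omega\,\min\{1,(s_t-u)_+/\ell(t)\}.$$
By \eqref{key}, $\int_{A_t}(v-\varphi)^2\dd\m\leq C\delta t^2$ and $\int_{s_\eps}^{s_t}p\dd s\leq C\delta t^2$. Moreover, $v\leq2t+(v-\varphi)^2/t$ on $A_t$. Hence \eqref{Leibniz} and \eqref{ell} give, for every Borel set $B$,
\begin{equation}\label{Dh}
|Dh_t|(B)\leq\frac1{\ell(t)}\Big(\int_{A_t\cap B}v\dd\m+\int_{s_\eps}^{s_t}p\dd s\Big)\leq\frac Ct\big(\m(B\cap E_t)+\delta\big).
\end{equation}
In particular, $|Dh_t|(M)\leq Ct^{N-1}$. By \eqref{ell}, the set $K=\{h_t\geq\frac34\}$ contains $E_{\max\{\eps,ct\}}$, so $\m(K)\geq(ct)^N$. Take $t=t_0:=\Lambda\eps$ with $\Lambda=\Lambda(N)\geq2$ large. Then the conclusion of Lemma \ref{cover} with $r=\eps$ fails, so there is a point $x$ with $(h_{t_0})_{x,\eps}>\frac12$. Therefore
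\begin{equation}\label{dense}
\m(B_x(\eps))\leq2\m(B_x(\eps)\cap E_{t_0})\leq C\delta.
\end{equation}

We claim that, for some $L=L(N)\geq\Lambda$,
\begin{equation}\label{inside}
u\leq s_{Lr}\ \text{ on }B_x(r)\qquad\text{whenever }\eps\leq r\leq1/(2L).
\end{equation}
Let $t_0\leq t\leq\frac12$. Balls of radius $r\geq\eps$ have measure at least $\delta$. So, by \eqref{Poincare} and \eqref{Dh}, the mean of $|h_t-(h_t)_{x,r}|$ on $B_x(r)$ is at most $Cr/t$. On $E_{t_0}$ we have $1-h_t\leq\ell(t_0)/\ell(t)\leq C\eps/t$, so \eqref{dense} implies $1-(h_t)_{x,\eps}\leq C\eps/t$. Summing over the radii $2^i\eps$ and using doubling, we get $1-(h_t)_{x,r}\leq Cr/t$ for all $r\geq\eps$. Since $h_t=0$ outside $E_t$,
\begin{equation}\label{fill}
\m(B_x(r)\setminus E_t)\leq C\,\frac rt\,\m(B_x(r))\qquad(r\geq\eps).
\end{equation}
Suppose that $u(z)>s_{Lr}$ for some $z\in B_x(r)$. Proposition \ref{potential}(iii) gives a ball $B_{z'}(r)\subset B_x(3r)$ disjoint from $E_{Lr}$. By (F1), its measure is at least $5^{-N}\m(B_x(3r))$. For large $L$ this contradicts \eqref{fill}, and \eqref{inside} follows.

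\medskip
{\bf Step 4:} \textit{we compare $\Omega$ with $B_x(1)$.} We apply Lemma \ref{radial} with $r_0=\eps$ and
$$F=\int_u^\infty\frac{\one_{(s_\eps,s_{t_1})}(s)}{\tau(s)}\dd s\in[0,T].$$
Almost everywhere in $\Omega$ we have $(\lip F-1)_+\leq\one_{A_{t_1}}|v-\varphi|/\varphi$. By \eqref{key},
$$\int_{A_t}\frac{|v-\varphi|}\varphi\dd\m\leq\Big(C\delta t\int_{A_t}\frac{{\rm d}\m}\varphi\Big)^{1/2}\leq C\sqrt\delta\,t^{N/2},\qquad\int F\dd\Per(\Omega,\cdot)=\int_{s_\eps}^{s_{t_1}}\frac p\tau\dd s\leq C\sqrt\delta.$$
Thus $\nu(M)\leq C\sqrt\delta$. For $\eps\leq r\leq t_*/L$, relations \eqref{inside} and \eqref{pstar} give $\nu(B_x(r))\leq C\sqrt\delta\,r^{N/2}+C\delta$. Altogether, $\nu(B_x(r))\leq C\sqrt\delta\min\{r,1\}^{N/2}$ for all $r\geq\eps$, and so
$$\int\max\{{\sf r},\eps\}^{1-N}\dd\nu=(N-1)\int_\eps^\infty\frac{\nu(B_x(r))}{r^N}\dd r\leq C\sqrt\delta\Big(1+\int_\eps^1r^{-N/2}\dd r\Big).$$
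Next, $\Omega$ fills at least half of $B_x(\eps)$ by \eqref{dense}. Hence \eqref{Poincare}, \eqref{inside} and \eqref{pstar} give
$$\m(B_x(\eps)\setminus\Omega)\leq C\eps\,\Per(\Omega,B_x(2\eps))\leq C\eps\delta.$$
On $B_x(\eps)$ we also have $T-F\leq a(L\eps)\leq C\eps$. Using \eqref{dense} again,
$$\eps^{-N}\int_{B_x(\eps)}(T-F\one_\Omega)\dd\m\leq C\eps.$$
Together with \eqref{height}, these bounds and Lemma \ref{radial} prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Only the equality case remains. Normalize so that $\m(\Omega)=\omega_N\AVR=1$; now $\Omega$ may be unbounded. If $\delta(\Omega)=0$, the estimates just proved give $\A(\Omega)=0$. The balls of a minimizing sequence eventually intersect each other, so their centers have a limit point $x$. By (F1), $\Omega=B_x(1)$ up to a null set. Thus $\m(B_x(1))=1$, and (F1) gives $\m(B_x(r))=r^N$ for $r\geq1$. For $0<\theta\leq r<1$, (F2) gives
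$$\m(B_x(1)\setminus B_x(r))\geq\theta^N\m(B_x(1/\theta)\setminus B_x(r/\theta))=1-r^N.$$
Hence $\m(B_x(r))\leq r^N$, and equality holds by (F1). Conversely, if $\m(B_x(r))=r^N$ for all $r$, then $\Per(B_x(1))\leq\m^+(B_x(1))=N$, and equality holds by \eqref{iso}.
\end{proof}

\begin{remark}
The integral in \eqref{goal} adds up the errors made at all scales between $\delta^{1/N}$ and $1$. The smallest scale dominates exactly when $N>2$. This is the only place where that assumption is used.
\end{remark}

\subsection{Proof of the quantitative inequality: essentially non-branching spaces}\label{sec-enb}

The following argument works for every $N>1$. As in Cavalletti and Manini \cite{CMan}, we localize along the $L^1$-transport from $\Omega$ to a large ball and take the center near an extremum of the potential.

We use the localization theorem of Cavalletti and Mondino \cite[Theorem 5.1]{CM1}, which extends that of Klartag \cite{Klartag}; for infinite measures see \cite[Section 3]{CM2} and \cite[Section 2]{CMan}. Let $M$ be essentially non-branching, let $g$ be bounded with bounded support and $\int g\dd\m=0$, and let $f$ minimize $\int fg\dd\m$ among $1$-Lipschitz functions. Then there is a set $\mathcal T$, containing almost all of $\{g\neq0\}$ and partitioned into geodesics $X_q$, such that:
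\begin{itemize}
\item $f$ maps $X_q$ isometrically onto an interval $I_q$, with which we identify it;
\item $\m|_{\mathcal T}=\int\m_q\dd\mathfrak q(q)$, where $\m_q=N\psi_q^{N-1}\dd s$ on $I_q$, and $\psi_q$ is concave and positive in the interior of $I_q$;
\item $\int g\dd\m_q=0$ for $\mathfrak q$-a.e.\ $q$.
\end{itemize}

\begin{proof}[Proof of \eqref{quant} in the essentially non-branching case]
Assume \eqref{normal}. As before, we may fix $\delta$ with $\delta(\Omega)<\delta<\frac12$, and it suffices to show that $\A(\Omega)\leq C\delta^{1/N}$. Let $\lambda=1-\delta$, $D={\rm diam}\,\Omega$, $o\in\Omega$ and $B=B_o(R)$, where $R>2D+2$ will be large.

Apply the localization theorem to $g=\one_\Omega-\one_B/\m(B)$. Discard the geodesics with $\m_q(\Omega)=0$ and rescale the remaining $\m_q$. We may thus assume that $\mathfrak q$ is a probability measure, $\m_q(\Omega)=1$, $\m_q(B)\geq R^N$, and $\int\m_q\dd\mathfrak q\leq\m$. Adding a constant to $f$, we arrange that
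\begin{equation}\label{quantile}
\m(\Omega\cap\{f<0\})\leq\delta\leq\m(\Omega\cap\{f\leq0\}).
\end{equation}
Let $\alpha=\inf_\Omega f$. Then $f\leq\alpha+D$ on $\Omega$ and $f\leq\alpha+D+R$ on $B$. Also $f\geq\alpha$ on $B$, since otherwise $\max\{f,\alpha\}$ would give a smaller value of $\int fg\dd\m$. It follows that $I_q\subset[\alpha,\infty)$, because a point of $X_q$ with $\alpha-1<f<\alpha$ would lie within distance $2D+1$ of $o$.

Let $P_q$ be the perimeter measure of $\Omega\cap X_q$ in the interior of $I_q$. It gives mass $N\psi_q(s)^{N-1}$ to each essential boundary point $s$; we denote its total mass by $|P_q|$. For $\mathfrak q$-a.e.\ $q$, the functions $\chi_j$ of \eqref{approx} converge to $\one_\Omega$ $\m_q$-a.e. By lower semicontinuity in one dimension,
\begin{equation}\label{lsc}
\int w\dd P_q\leq\liminf_j\int w\lip\chi_j\dd\m_q\qquad\text{for bounded continuous }w\geq1.
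\end{equation}
In particular, $|P_q|<\infty$ for a.e.\ $q$, by Fatou's lemma.

\medskip
{\bf Step 1:} \textit{if $R$ is large in terms of $N,D,\delta$, and $|P_q|\leq2N$, then $s_*:=\alpha+D+1$ is interior to $I_q$, and $\psi_q$ has slope at least $\lambda$ on $I=I_q\cap(-\infty,s_*]$.}

Let $H=\sup_I\psi_q$ and $c_0=2^{1/(N-1)}$. The interval $I'=I\cap\{\psi_q>c_0\}$ contains no atom of $P_q$. By concavity, $I\setminus I'$ has length at most $(D+1)c_0/H$. Hence there is $H_0=H_0(N,D)\geq c_0$ such that $H>H_0$ implies $\m_q(I\setminus I')<1$. In that case $\Omega$ contains almost all of $I'$, and so $\m_q(I)<2$. This is impossible: either $I=I_q$ and $\m_q(I)\geq R^N>2$, or $|I|\geq1$ and $\m_q(I)\geq H^{N-1}|I|\geq2$ by concavity. Therefore $H\leq H_0$.

For large $R$ it follows that $s_*$ is interior to $I_q$. If $\sigma$ is the right derivative of $\psi_q$ at $s_*$, then
$$R^N\leq\m_q(B)\leq N(D+1)H_0^{N-1}+N\int_0^R(H_0+\sigma_+s)^{N-1}\dd s.$$
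If $\sigma<\lambda$, the right side is at most $(\lambda^{N-1}+o(1))R^N$, uniformly in $q$. Thus $\sigma\geq\lambda$ for large $R$, and the claim follows by concavity. We fix such an $R$.

\medskip
{\bf Step 2:} \textit{with $W(s)=(1-s_+)_+^N$ and $\kappa_q=\m_q(\Omega\cap\{f<0\})$, there is $C_1=C_1(N)\geq2$ such that}
\begin{equation}\label{needle}
\int W\dd P_q\leq C_1\big(|P_q|-N\lambda+\kappa_q\big).
\end{equation}

This is clear if $|P_q|>2N$. Otherwise let $b$ be the essential supremum of $\Omega\cap X_q$, which is an atom of $P_q$, and let $y=\psi_q(b)\leq c_0$. By Step 1, $\psi_q(b-t)\leq y-\lambda t$ whenever $t\geq0$ and $b-t\in I_q$. Integrating over $t\geq0$ and over $0\leq t\leq b_+$, we get
$$\lambda\leq y^N,\qquad\lambda(1-\kappa_q)\leq y^N-(y-\lambda b_+)_+^N.$$
The first inequality gives $y\geq\lambda$ and $y^{N-1}\geq\lambda$. So the atoms other than $b$ have total mass at most $|P_q|-N\lambda$. The second inequality gives
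$$\lambda^NW(b)\leq y^N-\lambda^{N'}+\kappa_q\leq C(y^{N-1}-\lambda)+\kappa_q\leq C(|P_q|-N\lambda)+\kappa_q.$$
Since $\lambda\geq\frac12$ and $P_q(\{b\})\leq2N$, this proves \eqref{needle}.

\medskip
{\bf Step 3:} \textit{conclusion.} Rewrite \eqref{needle} as $\int(C_1-W)\dd P_q\geq C_1(N\lambda-\kappa_q)$ and use \eqref{lsc} with $w=C_1-W(f)$. Integrating in $q$, we obtain from Fatou's lemma, \eqref{approx} and \eqref{quantile} that
\begin{equation}\label{Wper}
\int W(f)\dd\Per(\Omega,\cdot)\leq C_1\big(\Per(\Omega)-N\lambda+\delta\big)\leq C\delta.
\end{equation}
In particular, $\Per(\Omega,\{f\leq\frac12\})\leq C\delta$, while $K=\Omega\cap\{f\leq0\}$ has measure at least $\delta$. By Lemma \ref{cover} with $h=\one_\Omega$ and a small radius $r_0=r_0(N)\leq\frac14$, there is $x\in K$ such that $\Omega$ fills more than half of $B_x(r_0)$. By \eqref{Poincare}, $\m(B_x(r_0)\setminus\Omega)\leq C\delta$.

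We apply Lemma \ref{radial} with $T=1$ and $F=(1-{\sf r})_+$. Here $(T-F\one_\Omega-{\sf r})_+\leq\one_{M\setminus\Omega}$ and $\nu=F\,\Per(\Omega,\cdot)$. Since $f\leq{\sf r}$, we have $F^N\leq W(f)$. H\"older's inequality and \eqref{Wper} then give $\nu(M)\leq C\delta^{1/N}$. Hence $\A(\Omega)\leq C\delta^{1/N}$.
\end{proof}

\subsection{Sharpness of the exponent}\label{sec-sharp}

In each example below, the space is fixed and contains sets $\Omega_R$ with $\delta(\Omega_R)\leq CR^{-N}$ and $\A(\Omega_R)\geq c/R$ as $R\to\infty$. Thus \eqref{quant} fails with any smaller exponent, even if the constant may depend on the space. The first example completes the proof of Theorem \ref{main}.

\begin{example}(\textbf{Weighted half-line})
For $N>1$, the space $[1,\infty)$ with $\m=Nt^{N-1}\dd t$ is a non-branching $\CD(0,N)$ space with $\omega_N\AVR=1$. The set $\Omega_R=[1,R]$ has measure $R^N-1$ and perimeter $NR^{N-1}$, so $\delta(\Omega_R)\leq CR^{-N}$. Every ball of radius $r=r_{\Omega_R}$ has measure at least $(1+r)^N-1\geq\m(\Omega_R)+Nr^{N-1}-1$. Hence $\A(\Omega_R)\geq c/R$.
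\end{example}

The next example shows that neither the weight nor the prescribed radius is responsible for the exponent.

\begin{example}(\textbf{A cone with an asymmetric cap})
Let $n\geq2$, and let $\vartheta$ be a smooth even convex function with $\vartheta(t)=|t|$ for $|t|\geq\frac14$. For $y\in\R^n$ put
$$w_0(y)=\sqrt{1+y_1^2/4},\qquad w(y)=\tfrac12\big(|y|+w_0(y)+\vartheta(|y|-w_0(y))\big).$$
This regularized maximum of $|y|$ and $w_0$ is smooth, convex and even in each variable. It equals $w_0$ near $0$, and $|y|$ for large $|y|$. Its graph $(M,g)$ is complete and has nonnegative sectional curvature. Outside a compact set, $M$ agrees with the graph $\mathcal C$ of $|y|$, which is the cone over the round sphere of radius $1/\sqrt2$. We identify both graphs with $\R^n$ and use the cone coordinates $(r,\theta)$, where $r=\sqrt2|y|$. The distances $d$ and $d_{\mathcal C}$ differ by a bounded amount, and so do the two volumes of any set.

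For large $R$, the set $\Omega_R=\{r<R\}$ has volume $\omega_n\AVR\,R^n+O(1)$ and perimeter $n\omega_n\AVR\,R^{n-1}$. Thus $\delta(\Omega_R)\leq CR^{-n}$. We claim that
\begin{equation}\label{allballs}
\inf_{p\in M,\,\rho>0}{\rm Vol}_g(\Omega_R\triangle B_p(\rho))\geq cR^{n-1}\qquad\text{for large }R.
\end{equation}

We first note that in the cone,
\begin{equation}\label{cone}
{\rm Vol}_{\mathcal C}(\Omega_R\triangle B^{\mathcal C}_p(\rho))\geq cR^{n-1}\min\{R,\ r(p)+|\rho-R|\}.
\end{equation}
By scaling, take $R=1$. Let $a=r(p)$, and let $\alpha$ be the angular distance from $p$. For $a<\rho$ the ball is $\{r<a\cos\alpha+(\rho^2-a^2\sin^2\alpha)^{1/2}\}$. Near $(a,\rho)=(0,1)$, the left side of \eqref{cone} is therefore at least $c\int|\rho-1+a\cos\alpha|\dd\theta-Ca^2\geq c'(a+|\rho-1|)$. Elsewhere it is continuous and positive, since $1-2a\cos\alpha+a^2\equiv\rho^2$ only for $(a,\rho)=(0,1)$. It also stays away from zero when $\rho\to0$ or $a+\rho\to\infty$. This proves \eqref{cone}.

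Suppose now that ${\rm Vol}_g(\Omega_{R_j}\triangle B_{p_j}(\rho_j))=o(R_j^{n-1})$ with $R_j\to\infty$. Then $\rho_j=O(R_j)$, and by (F1) the balls $B_{p_j}(\rho_j)$ and $B^{\mathcal C}_{p_j}(\rho_j)$ differ by a set of volume $O(R_j^{n-1})$. By \eqref{cone}, along a subsequence, $p_j\to p\in M$ and $\rho_j-R_j\to b\in\R$. Fix $r_0>r(p)$ such that $M$ and $\mathcal C$ agree near $\{r\geq r_0\}$. For $r\geq r_0$, the function $d(p,(r,\theta))-r$ is bounded and nonincreasing in $r$; let $\beta(\theta)$ be its limit. Fatou's lemma, in the variables $(r-R_j,\theta)$, gives $\int|\beta-b|\dd\theta=0$. Hence, by continuity, $d(p,\cdot)\geq r+b$ on $\{r\geq r_0\}$.

Take $\theta$ with $\beta(\theta)=b$. Let $q_r$ be the last point of $S=\{r=r_0\}$ on a minimizing geodesic from $p$ to $(r,\theta)$. As $r\to\infty$,
$$r+b+o(1)\geq d(p,q_r)+d_{\mathcal C}(q_r,(r,\theta))=d(p,q_r)+r-r_0\cos\angle(q_r,\theta)+o(1).$$
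Since $d(p,q_r)\geq r_0+b$, we get $q_r\to(r_0,\theta)$ and $d(p,(r_0,\theta))=r_0+b$. By density, $p$ is equidistant from all points of $S$. So the minimizing geodesics from points of $S$ to $p$ are normal to $S$ and have equal lengths.

By symmetry, the graphs of $w$ over the first two coordinate axes are geodesics normal to $S$. Both must contain $p$, so $p$ is the point $y=0$, and the two arcs from $y=0$ to $S$ have equal lengths. These arcs are graphs of convex functions with the same endpoint values. But $w(te_1)\geq w(te_2)$, with strict inequality for small $t>0$, so the first arc is strictly shorter. This contradiction proves \eqref{allballs}.
\end{example}

\section{A quantitative Rayleigh-Faber-Krahn inequality on Riemannian manifolds with ${\sf Ric}\geq0$}\label{sec-FK}

We combine Theorem \ref{main} with the symmetrization of \cite[Section 3]{BK} and a level-set argument of Hansen and Nadirashvili \cite{HN}.

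\begin{proof}[Proof of Theorem \ref{FK}]
Rescale the metric, and let $\m$ be a multiple of ${\rm Vol}_g$, so that \eqref{normal} holds with $N=n$. Put $A=\A(\Omega)$ and $\lambda_*=j_{n/2-1}^2$. We have to prove $\lambda_1(\Omega)\geq\lambda_*(1+cA^{n+1})$.

Let $u\geq0$ be a first eigenfunction with $\|u\|_{L^2(\m)}=1$, and let $V(t)=\m(\{u>t\})$. Let $u^\star$ be the nonincreasing rearrangement of $u$ on $((0,1),nr^{n-1}\dd r)$. As in the proof of \cite[Proposition 3.1]{BK}, the co-area formula and the Cauchy-Schwarz inequality give
$$\lambda_1(\Omega)\geq\int_0^{\max u}\frac{\Per(\{u>t\})^2}{-V'(t)}\dd t\geq\int_0^{\max u}\frac{n^2V(t)^{2-\frac2n}}{-V'(t)}\dd t=\int_0^1|(u^\star)'|^2\,nr^{n-1}\dd r\geq\lambda_*.$$
We may thus assume $A>0$. Let $t_0=\inf\{t>0:V(t)\leq1-A/4\}$.

Suppose first that $t_0\leq A/(8n)$. The function $(u^\star-t_0)_+$ vanishes for $r\geq(1-A/4)^{1/n}$ and has $L^2$-norm at least $1-t_0$. Therefore
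$$\lambda_1(\Omega)\geq\lambda_*(1-A/4)^{-\frac2n}(1-t_0)^2\geq\lambda_*\Big(1+\frac A{8n}\Big),$$
which suffices because $A\leq1$.

Suppose next that $t_0>A/(8n)$. For $0<t<t_0$ we have $V(t)\geq\frac34$, and $\A(\{u>t\})\geq A/2$ by \eqref{Acont}. Applying \eqref{quant} to these level sets and using $\int_0^{t_0}(-V')\dd t\leq A/4$, we obtain
$$\lambda_1(\Omega)\geq\lambda_*+cA^n\int_0^{t_0}\frac{{\rm d}t}{-V'(t)}\geq\lambda_*+cA^{n-1}t_0^2\geq\lambda_*+cA^{n+1}.\qedhere$$
\end{proof}

\end{document}
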